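\documentclass[a4paper,english]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\bracket}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
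\newcommand{\s}{\mathfrak{s}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1:}}

\title{A sharp sum-product threshold for real Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the discretized sum-product theorem of He and de Saxcé to all representations without trivial quotient, the largest class in which it can hold, with a tolerance of optimal order in the hypotheses and a polynomial bound on the number of operations.
As a consequence, the product theorem in perfect Lie groups holds with a growth exponent that is polynomial in the non-concentration exponent.
\end{abstract}

\section{Introduction}

Fix a connected real Lie group $G$ and a left-invariant Riemannian metric on it.
If $N\lhd G$ is closed, $G/N$ carries the quotient metric, and $\pi_{G/N}$ is the projection.
In a metric space $W$, we write $B_W(x,\rho)$ for a closed ball, $A^{(\rho)}$ for the $\rho$-neighborhood of a set $A$, and $N(A,\rho)$ for the least number of balls of radius $\rho$ that cover $A$.
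Representations and algebras are finite-dimensional, real and normed, and their quotients carry the quotient norm.

\subsection{Sum-product theorem in representations without trivial quotient}

For a subset $A$ of a ring, let $\bracket{A}_s$ be the set of values of expressions formed with $+$, $-$ and $\times$ from at most $s$ entries taken in $A$, every occurrence being counted.
If $V$ is a $G$-module, $A\subset G$ and $X\subset V$, the set $\bracket{A,X}_s\subset V$ is defined in the same way, the elements of $A$ being viewed in $\End(V)$.
Thus $(a+b)(c-d)x$ has five entries.
Expanding an expression with $s$ entries gives a signed sum of at most $2^s$ terms $a_1\dotsm a_kx$ with $k<s$. So the use of parentheses matters for the value of $s$ below, but not for its existence.

A set $A\subset G$ is \emph{$\rho$-away from closed connected subgroups} if it does not lie in the $\rho$-neighborhood of a proper closed connected subgroup.
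Subsets of $V$ that are \emph{$\rho$-away from submodules} are defined likewise.
The module $V$ is \emph{without trivial quotient} if it carries no non-zero $G$-invariant linear form.

\begin{theorem}[Sum-product theorem with sharp threshold]
\label{main}
Let $V$ be a $G$-module without trivial quotient.
There are a neighborhood $U$ of the identity and a constant $C\geq1$ with the following property.
Given $\kappa\in(0,1]$ and $\eps_0\in(0,1)$, put
\[
\eps=\frac{\kappa^2\eps_0}{C}
\qquad\text{and}\qquad
s=\frac{C}{\kappa^4}\log\frac{2}{\eps_0}.
\]
Let $\delta>0$ be small enough, and let $A\subset U$ and $X\subset B_V(0,1)$ be such that:
\begin{enumerate}
\item $N(\pi_{G/N}(A),\rho)\geq\delta^\eps\rho^{-\kappa}$ for all $\rho\geq\delta$ and all proper closed connected $N\lhd G$;
\item $A$ is $\delta^\eps$-away from closed connected subgroups;
\item $X$ is $\delta^\eps$-away from submodules.
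\end{enumerate}
Then
\[B_V(0,\delta^{\eps_0})\subset\bracket{A,X}_s^{(\delta)}.\]
\end{theorem}

He and de Saxcé \cite[Theorem 1.1]{HS} obtained this conclusion, with unspecified $\eps$ and $s$, when $V$ has no trivial Jordan-Hölder factor.
Here trivial factors are allowed as long as they are not quotients of $V$.
New cases include the action on $\R^2$ of the matrices $\left(\begin{smallmatrix}1&b\\0&a\end{smallmatrix}\right)$, $a>0$, and the adjoint representation of any perfect group whose Lie algebra has a non-trivial center.
We shall in fact prove a statement, Theorem~\ref{single}, in which non-concentration is required at one scale only, and only in the irreducible quotients of $V$.
(Condition (ii) is weakened in \cite[Theorem 2.3]{HS}; we do not treat that variant.)

The theorem of \cite{HS} extends those of Bourgain \cite{Bourgain} for $\R$ and of He \cite{He} for simple algebras. It is the source of the later estimates for $\R^n$ \cite{Li} and for semisimple algebras \cite{HS2}.
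For division algebras, O'Regan \cite{ORegan} records an explicit number of operations needed to raise the dimension from $\kappa$ to a fixed value, which is doubly exponential in $1/\kappa$.
On the real line, under the stronger assumption of a Frostman condition, sharp results on growth and on multiplicative convolutions are known \cite{OS,RW,OSS}.

The next proposition shows that the class of representations cannot be enlarged, that the order of $\eps$ is optimal, and that so is the dependence of $s$ on $\eps_0$.

\begin{proposition}
\label{optimal}
Let $\kappa\in(0,1]$ and $\eps_0\in(0,1)$.
\begin{enumerate}
\item If $V$ has a trivial quotient and $X$ is a basis of $V$, then for every $s$ and all small $\delta$, the set $\bracket{G,X}_s^{(\delta)}$ does not contain $B_V(0,\delta^{\eps_0})$.
\item For $G=\R_+^*$ acting on $V=\R$, the assertion of Theorem~\ref{main} is false with $\eps=2\kappa^2\eps_0$, whatever $U$ and $s$ are.
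\item For the same action and $\kappa\leq\frac14$, it is false with $s<\frac{1}{8\kappa}\lfloor\log_2\frac1{\eps_0}\rfloor$, whatever $U$ and $\eps>0$ are.
\end{enumerate}
\end{proposition}

So the best power of $1/\kappa$ in $s$ lies between $1$ and $4$; we do not determine it.
The constant $C$, which depends on $G$ and $V$ alone, comes from a compactness argument and is not effective.

\subsection{Polynomial product theorem in perfect Lie groups}

The group $G$ is \emph{perfect} if its Lie algebra satisfies $[\g,\g]=\g$.
This says precisely that the adjoint representation has no trivial quotient, so our sum-product theorem applies to it directly.

\begin{theorem}[Product theorem with polynomial exponent]
\label{product}
If $G$ is perfect, there are a neighborhood $U$ of the identity and a constant $C\geq1$ with the following property.
Given $\kappa\in(0,\frac12]$, put $\eps=\kappa^C$.
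Let $\delta>0$ be small enough, and let $A\subset U$ satisfy conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{main} with this $\eps$, as well as $N(A,\delta)\leq\delta^{-\dim G+\kappa}$.
Then
\[N(AAA,\delta)\geq\delta^{-\eps}N(A,\delta).\]
\end{theorem}

With an unspecified $\eps(\kappa)>0$, this is \cite[Theorem 1.2]{HS}, which followed the results of Bourgain and Gamburd \cite{BG} for $\mathrm{SU}(2)$ and of de Saxcé \cite{Saxce} for simple groups.

\subsection{Ingredients}

Theorem~\ref{main} is proved in two stages, and no earlier sum-product theorem is used.

The first stage raises the exponent $\kappa$ to an absolute constant, and accounts for all the dependence on $\kappa$.
Central polynomials reduce the problem to sets of complex numbers.
To these we apply the ratio-set dichotomy, which comes from finite fields \cite{BKT,GK,Garaev} and was adapted to the discretized setting by Guth, Katz and Zahl \cite{GKZ}; see also \cite{OSW,ORegan}.
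We let the scale shrink at each step, so that the number of points is exactly squared. This is what gives the sharp threshold.

The second stage treats a fixed exponent.
Losses that are powers of the scale are then harmless, so we can argue qualitatively over Robinson's valued field \cite{LR}.
The induction on the length of $V$ and the use of an almost additive section are taken from \cite{HS}.
Factors on which $A$ is concentrated, such as trivial ones, are handled by using their annihilator.

\section{Sum-product theorem in modules}

This section contains the proofs of Theorem~\ref{main} and Proposition~\ref{optimal}.

\subsection{Statements at a single scale}

Let $E$ be a unital associative algebra and $V$ an $E$-module.

\begin{definition}
A \emph{factor} of $E$ is a projection $p\colon E\to S=E/\m$, where $\m$ is a maximal two-sided ideal.
It is a \emph{top factor} of $V$ if $\m V\neq V$, that is, if $\m$ annihilates a simple quotient of $V$.
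A subset $Y$ of a normed space is \emph{$\rho$-spanning} if $\sup_Y|f|\geq\rho\norm{f}$ for every linear form $f$.
\end{definition}

\begin{remark}
\label{basis}
A non-empty bounded subset $Y$ of a space of dimension $d$ contains $d$ elements, possibly repeated, of which every element of $Y$ is a linear combination with coefficients in $[-2,2]$.
Indeed, choose in $Y$ a basis of its span whose volume is at least half the supremum, and use Cramer's rule.
If $Y$ is $\rho$-spanning, these elements form a basis, and the dual basis consists of forms of norm at most $2/\rho$.
\end{remark}

\begin{theorem}[Single scale, for algebras]
\label{algebra}
There is $C=C(E,V)\geq1$ such that, given $\kappa\in(0,1]$ and $L\geq2$, the following is true for small $\rho>0$.
Let $A\subset B_E(0,L)$ and $X\subset B_V(0,L)$ be $\rho$-spanning, with $N(p(A),\rho)\geq\rho^{-\kappa}$ for every top factor $p$ of $V$.
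Then, for some $s=O_{E,V}(\kappa^{-4})$,
\begin{equation}\label{eq:window}
B_V(0,\rho^{C/\kappa})\subset\bracket{A,X}_s+B_V(0,\rho^{4C/\kappa}).
\end{equation}
\end{theorem}

When $V$ is a $G$-module, we take for $E$ the linear span of the image of $G$ in $\End(V)$, and regard the factors of $E$ as maps on $G$.

\begin{theorem}[Single scale, for Lie groups]
\label{single}
For any $G$-module $V$ there are a neighborhood $U$ of the identity and $C\geq1$ such that, given $\kappa\in(0,1]$, the following is true for small $\rho>0$.
Let $A\subset U$ be $\rho$-away from closed connected subgroups, with $N(p(A),\rho)\geq\rho^{-\kappa}$ for every top factor $p$ of $V$, and let $X\subset B_V(0,1)$ be $\rho$-away from submodules.
Then \eqref{eq:window} holds with $s=O_{G,V}(\kappa^{-4})$.
\end{theorem}

Let us first reduce everything to Theorem~\ref{algebra}.

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{single}]
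Let $p$ be a top factor.
As $V$ has no trivial quotient, the identity component $N$ of the kernel of $p$ in $G$ is a proper subgroup.
The map induced by $p$ on $G/N$ is an immersion, hence bi-Lipschitz on the image of $U$, if $U$ is small.
So $N(p(A),\rho)\gg\delta^\eps\rho^{-\kappa}$ for $\rho\geq\delta$, and Theorem~\ref{single} applies with exponent $\kappa/2$ at every scale $\rho\in[\delta,\delta^{4\eps/\kappa}]$.
Let $C_1$ be the constant of that theorem.
If $\eps\leq\kappa^2\eps_0/(8C_1)$, we may take $\rho=r^{\kappa/(2C_1)}$ for any $r\in[\delta,\delta^{\eps_0}]$, and we get
\[B_V(0,r)\subset\bracket{A,X}_{O(\kappa^{-4})}+B_V(0,r^4).\]
Starting from $r=\delta^{\eps_0}$, the error falls below $\delta$ after $O(\log\frac2{\eps_0})$ uses of this inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single} from Theorem~\ref{algebra}]
As in \cite{HS}, we rely on \L ojasiewicz's inequality \cite{Loj}: on a compact subset of its domain, a real analytic function $\Delta$ with zero set $Z$ satisfies $|\Delta|\gg\min(1,d(\cdot,Z))^{O(1)}$.
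Write $\pi\colon G\to E$ for the representation, $n=\dim G$ and $e=\dim E$.
Let $A'$ be the set of products of between $1$ and $e$ elements of $\pi(A)$.
It is enough to show that $A'$ and $A'X$ are $\rho^{C'}$-spanning for some $C'=O(1)$, for then Theorem~\ref{algebra} applies to them at scale $\rho^{C'}$ with exponent $\kappa/C'$.

Let $\Omega$ be a small open ball around $0$ in $\g$, on which the derived representation is given by the logarithmic series of $\pi(\exp x)$, and let $U=\exp(\frac12\Omega)$.
For $x=(x_1,\dots,x_n)\in\Omega^n$, let $\Delta(x)$ be the sum of the squared determinants of all $e$-tuples of products of between $1$ and $e$ of the $\pi(\exp x_j)$.
These products span the algebra $E'$ generated by the $\pi(\exp x_j)$, which contains $1$ by the Cayley-Hamilton theorem.
If $\Delta(x)=0$, then $E'\neq E$, so $\pi^{-1}(E')$ is a proper closed subgroup. Its Lie algebra contains every $x_j$, by the choice of $\Omega$.

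Now choose $x_1,\dots,x_n\in\log A$ as in Remark~\ref{basis}.
If $x$ is at distance $\theta$ from a zero of $\Delta$, then $\log A$ is within $O(\theta)$ of the Lie algebra of a proper closed subgroup, and $A$ is within $O(\theta)$ of its identity component. This forces $\theta\gg\rho$.
Hence $\Delta(x)\geq\rho^{O(1)}$, and $A'$ is $\rho^{O(1)}$-spanning.

Apply the same argument to a tuple $(x_j)$ in $X$ and to the determinants of the vectors $bx_j$, where $b$ runs over a fixed basis of $E$.
The zeros are now the tuples lying in a proper submodule.
We find that for each linear form $f$ of norm $1$ on $V$, there is $x\in X$ such that the form $b\mapsto f(bx)$ on $E$ has norm at least $\rho^{O(1)}$.
Since $A'$ is $\rho^{O(1)}$-spanning, so is $A'X$.
\end{proof}

\subsection{Amplification of the exponent}

The center of a simple algebra is identified with $\R$ or $\C$.
A set is \emph{$\rho$-separated} if its points are at mutual distance at least $\rho$.

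\begin{lemma}[Producing scalars]
\label{central}
Let $S$ be a simple algebra with center $\K$.
There is an integer $C_0$ such that for small $\rho$, any $L\geq2$ and any $\rho$-spanning $A\subset B_S(0,L)$, the set $\bracket{A}_{C_0}\cap B_\K(0,1)$ contains a $\rho^{C_0}$-separated set with at least $L^{-C_0}N(A,\rho)^{1/C_0}$ points.
\end{lemma}

\begin{proof}
Write $S\otimes_\K\C\simeq\Mat_n(\C)$.
By the theorem of Formanek and Razmyslov \cite{Formanek,Razmyslov}, there is a multilinear non-commutative polynomial $f(y_1,\dots,y_m)$, $m\geq1$, with integer coefficients, whose values on $\Mat_n(\C)$ are scalar and not all zero.
By multilinearity, its values on $S$ lie in $\K$ and are not all zero.
For $y=(y_0,\dots,y_m)\in S^{m+1}$, define a linear map $\varphi_y\colon S\to\K$ by
\[\varphi_y(x)=f(y_0xy_1,y_2,\dots,y_m).\]
The common kernel of these maps is a proper two-sided ideal, hence zero.
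Therefore the maximum of $|\varphi_y(x)|$ over tuples of unit vectors is $\gg\norm{x}$.
Let now the $y_j$ range over a basis contained in $A$, chosen as in Remark~\ref{basis}.
There are $O(1)$ such tuples, and $\max_y|\varphi_y(x)|\gg\rho^{m+1}\norm{x}$.
For small $\rho$, it follows that
\[N(A,\rho)\leq\prod_yN(\varphi_y(A),\rho^{m+3}).\]
So some $\varphi_y(A)$ contains $N(A,\rho)^{1/O(1)}$ points which are $\rho^{m+3}$-separated.
They belong to $\bracket{A}_{O(1)}$ and have size $O(L^{m+2})$.
A proportion $L^{-O(1)}$ of them lies in a set of diameter $1$. Keep those, and subtract one of them from all.
\end{proof}

\begin{lemma}[Dense ratios]
\label{ratios}
Let $\kappa\in(0,1]$, let $\rho$ be small in terms of $\kappa$, and let $B\subset B_\C(0,1)$ be $\rho$-separated with $|B|\geq\rho^{-\kappa}$.
Put $\gamma_k=\rho^{\kappa2^k/4}$.
There is an integer $k\geq0$ with $2^k\leq5/\kappa$ such that every $t\in[0,1]$ is within $4\gamma_k$ of a ratio $y/z$ with
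\[y,z\in\bracket{B}_{2\cdot8^k}\quad\text{and}\quad|z|\geq\rho^{3\cdot2^k}.\]
\end{lemma}

\begin{proof}
Starting from $B_0=B$ and $\lambda_0=1$, we construct finite sets $B_k\subset B_\C(0,4^k)$ and numbers $\lambda_k$ such that
\begin{equation}\label{eq:Bk}
B_k\text{ is }\rho\gamma_k\text{-separated},\qquad|B_k|\geq\gamma_k^{-4},\qquad\lambda_kB_k\subset\bracket{B}_{8^k}.
\end{equation}
Let $Q_k$ be the set of ratios $q=\frac{b_3-b_4}{b_1-b_2}$ with $b_i\in B_k$ and $b_1\neq b_2$.
Suppose that for some such $q$ with $|q|\leq2$, and some $x\in\{q/2,1-q\}$, we have $d(x,Q_k)\geq\gamma_k$.
Then put $B_{k+1}=B_k+xB_k$, a subset of $B_\C(0,4^{k+1})$.
For $b,b',c,c'\in B_k$ with $b'\neq c'$,
\[|(b+xb')-(c+xc')|=|b'-c'|\,\Bigl|x-\frac{c-b}{b'-c'}\Bigr|\geq\rho\gamma_k^2=\rho\gamma_{k+1},\]
and the same lower bound is clear if $b'=c'$ and $b\neq c$.
So $B_{k+1}$ is $\rho\gamma_{k+1}$-separated and has $|B_k|^2$ points.
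Set $\lambda_{k+1}=2\lambda_k^2(b_1-b_2)$ if $x=q/2$, and $\lambda_{k+1}=\lambda_k^2(b_1-b_2)$ otherwise.
Then $\lambda_{k+1}(b+xb')$ equals
\[\lambda_k^2\bigl((b_1-b_2)(b+b)+(b_3-b_4)b'\bigr)
\quad\text{or}\quad
\lambda_k^2\bigl((b_1-b_2)b+(b_1-b_2-b_3+b_4)b'\bigr),\]
an expression with at most eight entries from $\lambda_kB_k$.
Thus \eqref{eq:Bk} holds for $k+1$.

Comparing areas gives $\gamma_k^{-4}\ll16^k(\rho\gamma_k)^{-2}$, that is, $\gamma_k\gg4^{-k}\rho$.
For small $\rho$, the construction therefore cannot reach the first $k$ with $\kappa2^k>5$.
At all the stages reached we thus have $\rho\gamma_k\geq\rho^3$, so that $|\lambda_{k+1}|\geq\rho^3|\lambda_k|^2$ and, by induction, $|\lambda_k|\geq\rho^{3(2^k-1)}$.

Let $k$ be the last stage, and let $\theta=\max_{t\in[0,1]}d(t,Q_k)$. We have $\theta\leq1$, since $0\in Q_k$.
For $t\leq\frac12$, halving a point of $Q_k$ nearest to $2t$ shows that $d(t,Q_k)\leq\theta/2+\gamma_k$.
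Using $q\mapsto1-q$, we get $d(t,Q_k)\leq\theta/2+2\gamma_k$ for $t\geq\frac12$.
Hence $\theta\leq4\gamma_k$, and we can take $y=\lambda_k(b_3-b_4)$ and $z=\lambda_k(b_1-b_2)$.
\end{proof}

\begin{proposition}[Amplification]
\label{amplify}
Under the assumptions of Lemma~\ref{ratios}, for some $s=O(\kappa^{-4})$,
\[N\bigl(\bracket{B}_s,\rho^{80/\kappa}\bigr)\geq\rho^{-1/\kappa}.\]
\end{proposition}

\begin{proof}
Let $k$ and $\gamma=\gamma_k$ be given by the lemma.
Among the ratios it provides, choose $q$ with $\gamma\leq|q|\leq9\gamma$, and a $100\gamma$-separated set $\mathcal D\subset B_\C(0,2)$ with $|\mathcal D|\gg\gamma^{-1}$.
Let $j=\lceil4/(\kappa2^k)\rceil$ and $\theta=\gamma^j$. Then $4\leq\kappa j2^k\leq9$ and $\rho^{9/4}\leq\theta\leq\rho$.
Consider the numbers
\[d_0+d_1q+\dots+d_{j-1}q^{j-1},\qquad d_i\in\mathcal D.\]
If two sequences of digits first differ at index $i$, the sums differ by at least $|q|^i(100\gamma-8|q|)\geq\theta$.
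So we have $\gg_\kappa\theta^{-1}$ numbers, which are $\theta$-separated and lie in $B_\C(0,4)$.
Each can be written as $y/z$, where $z$ is a product of $2j-1$ denominators and $y$ is a sum of $j$ products of $2j-1$ numerators or denominators.
Thus $y,z\in\bracket{B}_{s_1}$ with $s_1=4j^28^k=O(\kappa^{-3})$, and $\rho^{54/\kappa}\leq|z|\ll_\kappa1$.

For some $r\geq\rho^{54/\kappa}$, there are $\gg_\kappa\theta^{-1}/\log\frac1\rho$ of these numbers with $r\leq|z|\leq2r$, and hence $|y|\leq8r$.
Let $D$ be a maximal $\frac{\theta r}{20}$-separated subset of $\bracket{B}_{s_1}\cap B_\C(0,8r)$.
If two of our pairs $(y,z)$ differ by at most $\frac{\theta r}{10}$ in each coordinate, their ratios differ by at most $\theta/2$, and so coincide.
Therefore $|D|^2\gg_\kappa\theta^{-1}/\log\frac1\rho$.
For small $\rho$, the set $D$ is $\rho^3r$-separated and $|D|\geq\rho^{-1/3}$.

By the pigeonhole principle, $B-B$ has an element with modulus between $\rho$ and $\rho^{\kappa/3}$.
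One of its powers $u\in\bracket{B}_{O(1/\kappa)}$ satisfies $\rho^5\leq|u|\leq\rho^4$.
Let $n=\lceil3/\kappa\rceil$.
The numbers
\[d_0+u\bigl(d_1+u(d_2+\dots+ud_{n-1})\bigr),\qquad d_i\in D,\]
belong to $\bracket{B}_s$ with $s=n(s_1+O(1/\kappa))=O(\kappa^{-4})$.
Distinct sequences of digits give values at distance at least $\rho^{5(n-1)}(\rho^3r-32\rho^4r)>2\rho^{80/\kappa}$, and there are $|D|^n\geq\rho^{-1/\kappa}$ sequences.
\end{proof}

It remains to treat a fixed exponent $\alpha>0$.
Call a pair $(A,X)$ \emph{admissible at scale $\rho$} if $A\subset B_E(0,\log\frac1\rho)$ and $X\subset B_V(0,\log\frac1\rho)$ are $\rho$-spanning, and $N(p(A),\rho)\geq\rho^{-\alpha}$ for all top factors $p$ of $V$.

\begin{proposition}[Fixed exponent]
\label{fixed}
There are integers $T,s\geq1$, depending only on $E$, $V$ and $\alpha$, such that every pair admissible at a small enough scale $\rho$ satisfies
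\[B_V(0,\rho^T)\subset\bracket{A,X}_s+B_V(0,\rho^{4T}).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{algebra} from Proposition~\ref{fixed}]
Apply Lemma~\ref{central} to $p(A)$ for each of the finitely many top factors, with a common $C_0$.
Then apply Proposition~\ref{amplify} at scale $\rho^{C_0}$ with exponent $\kappa/(2C_0^2)$.
With $\eta=\rho^{160C_0^3/\kappa}$ and $A'=\bracket{A}_{O(\kappa^{-4})}$, we obtain $N(p(A'),\eta)\gg\eta^{-1/80}$ for every top factor.
The set $A'$ contains $A$ and is bounded in terms of $\kappa$ and $L$.
So for small $\rho$, the pair $(A',X)$ is admissible at scale $\eta$ with $\alpha=\frac1{81}$, and Proposition~\ref{fixed} gives \eqref{eq:window}.
\end{proof}

\subsection{Passing to a valued field}

Proposition~\ref{fixed} will be proved by contradiction, so we now study a sequence of pairs $(A_n,X_n)$, admissible at scales $\rho_n\to0$.
Fix a non-principal ultrafilter $\omega$ on $\N$, to which the words ``almost all $n$'' will refer.
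For a sequence $w=(w_n)$ in a finite-dimensional normed space $W$, put
\[|w|=\lim_\omega\norm{w_n}^{1/\log(1/\rho_n)},\]
so that $\norm{w_n}=\rho_n^t$ gives $|w|=e^{-t}$.
Let $W_F$ be the space of sequences with $|w|<\infty$, modulo those with $|w|=0$.
For $W=\R$ we get an ordered field $F$ with an ultrametric absolute value, and $\C_F=F(i)$ is again a field.
In general $W_F=W\otimes_\R F$, and $|\cdot|$ is the supremum norm in any real basis.
In particular, $F$-linear maps between such spaces are continuous, and the surjective ones are open.

Let $R\subset E_F$ be the set of classes of sequences $y_n\in\bracket{A_n}_s$, where $s$ is arbitrary but independent of $n$.
Define $M\subset V_F$ in the same way from the sets $\bracket{A_n,X_n}_s$.
Then $R$ is a ring, perhaps without unit, $M$ is an $R$-module, and both lie in the closed unit balls.
By Remark~\ref{basis}, they span $E_F$ and $V_F$ over $F$.

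Call an additive subgroup \emph{thick} if its closure is a neighborhood of $0$.
If $M$ is thick, there is an integer $T$ such that
\begin{equation}\label{eq:transfer}
\forall\ell\ \exists s:\quad B_V(0,\rho_n^T)\subset\bracket{A_n,X_n}_s+B_V(0,\rho_n^\ell)\quad\text{for almost all }n.
\end{equation}
Indeed, take $T$ such that $\overline M$ contains all $v$ with $|v|\leq e^{-T}$, and suppose that \eqref{eq:transfer} fails for some $\ell$.
Let $s_n$ be the largest $s\leq n$ for which the inclusion fails at index $n$, and let $v_n$ be a witness.
Then $s_n\to\infty$ along $\omega$, so the class of $(v_n)$ is at distance at least $e^{-\ell}$ from $M$, which is absurd.
The same argument applies to the images of $M$ and $R$ in quotients of $V$ and $E$.

A factor $p$ of $E$ is \emph{rich} if there are $\ell\geq1$ and $\beta>0$ such that $N(p(A_n),\rho_n^\ell)\geq\rho_n^{-\beta}$ for almost all $n$.
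The top factors of $V$ are rich.

\begin{lemma}[Rich factors]
\label{rich}
If $p\colon E\to S$ is rich, then $p(R)$ is thick in $S_F$.
Moreover, $R$ contains arbitrarily small elements $y$ with $p(y)\neq0$.
\end{lemma}

We need the following variant of Kaufman's argument for the projection theorem \cite{Kaufman}. Generic linear combinations play a similar role in the work of Edgar and Miller \cite{EM}.

\begin{lemma}
\label{fourier}
Let $\K$ be $\R$ or $\C$, $\beta\in(0,1]$, $\ell\geq1$ and $m=\lceil6\ell/\beta\rceil$.
If $\eta$ is small and $B\subset B_\K(0,1)$ is $\eta$-separated with $|B|\geq\eta^{-\beta}$, there are $x_1,\dots,x_m\in B_\K(0,1)$ such that
\[B_\K(0,\eta^7)\subset x_1(B-B)+\dots+x_m(B-B)+B_\K(0,\eta^\ell).\]
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on $B$, and $\psi$ a smooth probability density supported in $B_\K(0,1)$.
Fourier transforms are taken for the pairing $\mathrm{Re}(\xi z)$.
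Choose the $x_i$ independently with density $\psi$.
For $|\xi|\geq\eta^{-2}$,
\[\mathbb E|\hat\mu(x_i\xi)|^2=\frac1{|B|^2}\sum_{b,b'\in B}\hat\psi(\xi(b-b'))\ll\frac1{|B|}+\frac1{\eta|\xi|}\ll\eta^\beta.\]
Let $f$ be the probability density with $\hat f(\xi)=\hat\psi(\eta^\ell\xi/2)\prod_i\hat\mu(x_i\xi)$. It is supported in $\sum x_iB+B_\K(0,\eta^\ell/2)$.
Splitting the integral at $|\xi|=\eta^{-2}$,
\[\mathbb E\int|\xi|\,|\hat f(\xi)|\,d\xi\ll_m\eta^{-6}+\eta^{\beta m/2-3\ell}\ll\eta^{-6}.\]
So for some choice of the $x_i$, the function $f$ is $O_m(\eta^{-6})$-Lipschitz.
As $\max f\gg_m1$, its support contains a ball of radius $\eta^7$. Now take differences.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rich}]
Let $\K$ be the center of $S$, and consider the ring $\Lambda=p(R)\cap\K_F$.
By Lemma~\ref{central}, for almost all $n$ there is an $\eta_n$-separated set $B_n\subset p(\bracket{A_n}_{C_0})\cap B_\K(0,1)$ with $|B_n|\geq\eta_n^{-\beta}$, where $\eta_n$ is a fixed power of $\rho_n$ and $\beta\in(0,1]$ is fixed.
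A fixed power of the difference of two closest points of $B_n$ gives $u=(u_n)\in\Lambda$ with $\eta_n^b\leq|u_n|\leq\eta_n^2$, for some fixed $b\geq2$.

For each $j\geq1$, the set $u_nB_n+\dots+u_n^jB_n$ lies in the unit ball, is $\eta_n^{2bj}$-separated and has at least $\eta_n^{-\beta j}$ points.
Lemma~\ref{ratios} applied to it approximates every point of $[0,1]$ to within $4\eta_n^{\beta j/4}$, by a ratio whose denominator exceeds a fixed power of $\rho_n$.
As $j$ is arbitrary, the closure in $\K_F$ of the fraction field of $\Lambda$ contains the class of every sequence in $[0,1]$.
Being a field, this closure contains $F$, so it equals $\K'_F$, where $\K'=\R$ or $\K'=\K$.

If $\K'\neq\K$, then $\Lambda\subset F$, so the largest imaginary part of a point of $B_n$ has class $0$.
In that case we replace the points of $B_n$ by their real parts, which changes no class, and $(\eta_n,\beta)$ by $(\eta_n^2,\beta/2)$.
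So we may suppose that $B_n\subset\K'$.

Let $\eta\in F$ be the class of $(\eta_n)$ and let $D=\{z\in\K'_F\mid|z|\leq|\eta|^8\}$, an additive group.
Lemma~\ref{fourier}, with $\ell$ so large that $|\eta|^\ell\leq|u||\eta|^8$, gives $x_1,\dots,x_m\in\K'_F$ such that
\[D\subset x_1\Lambda+\dots+x_m\Lambda+uD.\]
Since $\Lambda$ lies in the unit ball, this remains true if the $x_i$ are moved by elements of $uD$.
We may thus take them in the fraction field of $\Lambda$, with a common denominator $\lambda\neq0$.
Then $\lambda D\subset\Lambda+u\lambda D$, and by iteration $\lambda D\subset\Lambda+u^k\lambda D$ for all $k$.
Hence $\lambda D\subset\overline\Lambda$.
If $(e_i)$ is an $F$-basis of $S_F$ contained in $p(R)$, the closure of $p(R)$ contains $\lambda\sum_iDe_i$, a neighborhood of $0$.

For the last assertion, fix $t\geq1$.
By \eqref{eq:transfer} for $p(R)$, for each $\ell$ there is $s$ with $N(p(\bracket{A_n}_s),\rho_n^\ell)\gg\rho_n^{T-\ell}$ for almost all $n$.
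On the other hand, $\bracket{A_n}_s$ is covered by $O(\rho_n^{-(t+1)\dim E})$ balls of radius $\rho_n^t$.
If $\ell$ is large, one of these balls contains two elements whose images are $\rho_n^\ell$-separated.
Their difference defines $y\in R$ with $|y|\leq e^{-t}$ and $p(y)\neq0$.
\end{proof}

\begin{lemma}
\label{nakayama}
Let $I$ be a two-sided ideal of $R$ with $p(I)\neq0$ for every top factor $p$ of $V$, and let $d=\dim V$.
Then there are $y_1,\dots,y_d\in I$ such that
\begin{equation}\label{eq:generate}
V_F=y_1V_F+\dots+y_dV_F.
\end{equation}
In particular, \eqref{eq:generate} can be achieved with arbitrarily small $y_i\in R$.
\end{lemma}

\begin{proof}
The radical of $E$ is nilpotent, and for each factor $S$ the algebra $S_F=S\otimes_\K\K_F$ is simple.
So the maximal ideals of $E_F$ are the $\m_F$, with $\m$ maximal in $E$.
The $F$-span $\mathfrak a$ of $I$ is an ideal of $E_F$.
If $\mathfrak aV_F\neq V_F$, the annihilator of a simple quotient of $V_F/\mathfrak aV_F$ is some $\m_F\supset\mathfrak a$, and $\m V\neq V$. This contradicts the assumption.
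So the spaces $yV_F$, $y\in I$, span $V_F$, and $d$ of them suffice.
By Lemma~\ref{rich}, this applies to the ideal $\{y\in R\mid|y|\leq r\}$, for any $r>0$.
\end{proof}

\subsection{Induction on the length}

\begin{lemma}
\label{thick}
The group $M$ is thick in $V_F$.
\end{lemma}

\begin{proof}
There is nothing to prove if $V=0$.
Otherwise let $V_1$ be a simple submodule, $p_1\colon E\to S_1$ the factor defined by its annihilator, and $\pi\colon V\to V'=V/V_1$ the projection.
The top factors of $V'$ are top factors of $V$, so by induction on the length, $\pi(M)$ is thick.

\step{First case} $p_1$ is not rich.

Let $I=R\cap\ker p_1$, and let $p$ be a top factor.
The set $A_n$ has a finite subset with at least $\rho_n^{-\alpha}$ elements, whose images under $p$ are at mutual distance at least $\rho_n$.
In it, choose $a_n\neq a_n'$ minimizing $\norm{p_1(a_n-a_n')}$.
Since $p_1$ is not rich, for every $\ell$ this minimum is at most $2\rho_n^\ell$ for almost all $n$.
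So the class of $(a_n-a'_n)$ lies in $I$, and $p(I)\neq0$.

Take $y_1,\dots,y_d\in I$ as in \eqref{eq:generate}.
They vanish on $(V_1)_F$, so $(v_i)\mapsto\sum y_iv_i$ induces a surjective linear map $(V'_F)^d\to V_F$.
This map is continuous and open, and it sends the thick group $\pi(M)^d$ into $M$.
Hence $M$ is thick.

\step{Second case} $p_1$ is rich, and there are $m_j\in M$ with $\pi(m_j)\to0$ and $\inf_j|m_j|>0$.

Choose $v_j\in(V_1)_F$ with $m_j-v_j\to0$.
As $V_1$ is simple, compactness of its unit sphere gives $c>0$ such that $B_{V_1}(0,c\norm{v})\subset B_{S_1}(0,1)v$ for all $v\in V_1$.
So for large $j$, any $w\in(V_1)_F$ can be written as $yv_j$, with $y\in(S_1)_F$ and $|y|\leq|w|/|v_j|$.
By Lemma~\ref{rich}, there is $r>0$, independent of $j$, such that $|w|\leq r$ implies $y\in\overline{p_1(R)}$.
For such $w$ we get $w\in\overline{Rv_j}$, whence $d(w,M)\leq|m_j-v_j|\to0$.
Thus $\overline M$ contains the ball of radius $r$ of $(V_1)_F$.

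Take $y_i\in R$ as in \eqref{eq:generate} with $|y_i|\leq r$.
The subgroup $M'=\sum y_iM$ of $M$ lies in the ball of radius $r$, and $\pi(M')=\sum y_i\pi(M)$ is thick.
If $z\in V_F$ is small enough, we can therefore choose $m\in M'$ with $\pi(z-m)$ arbitrarily small, and $|z-m|\leq r$.
Then $z-m$ is arbitrarily close to the ball of radius $r$ of $(V_1)_F$, and so $z\in\overline M$.

\step{Third case} For every $t$ there is $\ell$ such that $m\in M$ and $|\pi(m)|\leq e^{-\ell}$ imply $|m|\leq e^{-t}$.

This covers all that remains.
Let $T$ be given by \eqref{eq:transfer} for $\pi(M)$, and let $m=(m_n)\in M$ with $|m|<e^{-T}$.
Fix $t$ and the corresponding $\ell$.
For some $s$ and almost all $n$, there is a map $\sigma_n\colon[0,1]\to\bracket{A_n,X_n}_s$ with $\sigma_n(1)=m_n$, such that the bounded function $g_n(\lambda)=\sigma_n(\lambda)-\lambda m_n$ satisfies $\norm{\pi(g_n(\lambda))}\leq\rho_n^\ell$.
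Put $\lambda'=2\lambda$ if $\lambda\leq\frac12$, and $\lambda'=2\lambda-1$ otherwise.
Then $2g_n(\lambda)-g_n(\lambda')$ equals
\[2\sigma_n(\lambda)-\sigma_n(\lambda')\quad\text{or}\quad2\sigma_n(\lambda)-\sigma_n(\lambda')-m_n.\]
It lies in $\bracket{A_n,X_n}_{4s}$, and its projection has norm at most $3\rho_n^\ell$.
Choose $\lambda=\lambda_n$ with $\norm{g_n(\lambda_n)}\geq\frac34\sup\norm{g_n}$. The above vector then has norm at least $\frac12\sup\norm{g_n}$.
By the choice of $\ell$, the class of $(\sup\norm{g_n})$ has absolute value at most $e^{-t}$.
As $t$ is arbitrary, $\lambda m\in\overline M$ whenever $\lambda$ is the class of a sequence in $[0,1]$, and hence whenever $\lambda\in F$ and $|\lambda|<1$.

By Lemma~\ref{nakayama}, the elements of $M$ of norm less than $e^{-T}$ span $V_F$.
So $\overline M$ contains all small linear combinations of a basis, and $M$ is thick.
\end{proof}

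\begin{proof}[Proof of Proposition~\ref{fixed}]
We claim that there is an integer $k$ such that for every pair admissible at a scale $\rho<1/k$, one can find an integer $1\leq T\leq k$ and elements $y_1,\dots,y_d\in\bracket{A}_k$, of operator norm at most $\rho^2$ on $V$, with
\begin{equation}\label{eq:two}
B_V(0,\rho^T)\subset\sum_iy_iB_V(0,1)
\quad\text{and}\quad
B_V(0,\rho^T)\subset\bracket{A,X}_k+B_V(0,\rho^{2T}).
\end{equation}
If not, let $(A_n,X_n,\rho_n)$ be a counterexample for $k=n$.
Lemma~\ref{nakayama} gives $y_i=(y_{i,n})\in R$ with $|y_i|\leq e^{-3}$ satisfying \eqref{eq:generate}.
An $F$-linear right inverse of $(v_i)\mapsto\sum y_iv_i$ is represented by real linear maps of norm at most a fixed power of $1/\rho_n$, whose compositions with $(v_i)\mapsto\sum y_{i,n}v_i$ tend to the identity along $\omega$.
So the first inclusion holds for every large fixed $T$ and almost all $n$.
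By Lemma~\ref{thick} and \eqref{eq:transfer} with $\ell=2T$, so does the second, with a number of entries independent of $n$.
This contradiction proves the claim.

Suppose that $B_V(0,\rho^T)\subset\bracket{A,X}_s+B_V(0,\rho^\ell)$, as is the case for $s=k$ and $\ell=2T$.
By \eqref{eq:two},
\[B_V(0,\rho^T)\subset\bracket{A,X}_k+\sum_iy_iB_V(0,\rho^T)\subset\bracket{A,X}_{k+d(k+s)}+B_V(0,d\rho^{\ell+2}).\]
For $\rho\leq1/d$, this increases $\ell$ by one.
After at most $4k$ steps we have $\ell\geq4k$, and the proposition follows, with $k$ in the role of $T$.
\end{proof}

\subsection{Examples showing optimality}

\begin{proof}[Proof of Proposition~\ref{optimal}]
(i) Let $f$ be a non-zero invariant linear form.
On $\bracket{G,X}_s$, it takes its values among the signed sums of at most $2^s$ elements of $f(X)$.
So the image of $\bracket{G,X}_s^{(\delta)}$ under $f$ has measure $O_s(\delta)$, which is $o(\delta^{\eps_0})$.

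In the other two parts we take $X=\{1\}$.
Each set $A$ will contain a point $1+1/b\in U$, where $b$ is a fixed positive integer, and the rest of $A$ will tend to $1$ with $\delta$.
So only condition (i) of Theorem~\ref{main} has to be checked, with $N$ trivial and $\rho\leq1$.

(ii) Let $n=\lceil4/\kappa\rceil$, $h=\frac1{4n+4}$, $u=1/\lceil\delta^{-\eps_0/n}\rceil$ and $Q=u^{-2h}$.
Let $A$ consist of $1+1/b$ and of the numbers
\[1+c_1u+\dots+c_nu^n+t,\qquad c_i\in\Z\cap[0,Q^i],\quad0\leq t\leq(uQ)^{n+1}=u^{n+1/2}.\]
If $0\leq j\leq n$ and $u^{j+1}\leq\rho\leq u^j$, then
\[N(A,\rho)\gg u^{-hj(j+1)}\quad\text{and}\quad\delta^\eps\rho^{-\kappa}\ll u^{2n\kappa^2-\kappa(j+1)}.\]
Since $n\geq4$ and $h\leq\kappa/16$, we have
\[\kappa(j+1)-hj(j+1)\leq(n+1)(\kappa+h)^2<2n\kappa^2.\]
So the required bound holds for $\rho\geq u^{n+1}$.
It persists for smaller $\rho$, where $N(A,\rho)\gg u^{-hn(n+1)}u^{n+1}/\rho$.

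Expand an element of $\bracket{A,X}_s$ into products of factors $1$, $1/b$, $c_iu^i$ and $t$.
The products with no factor $t$ and of degree at most $n$ in $u$ belong to $b^{-s}u^n\Z$. The others are at most $u^{n+1/2}$.
Thus the point $u^n/(2b^s)$, which lies in $[0,\delta^{\eps_0}]$, is at distance $\gg_s\delta^{\eps_0}$ from $\bracket{A,X}_s$.

(iii) Let $r_j=\delta^{2^{-j}}$, and fix $m\geq2$ with $2^{1-m}\leq\eps$.
For $2\leq j\leq m$, let $A_j\subset[1,1+r_j]$ be an $r_{j-1}$-separated set of $\lceil r_j^{-4\kappa}\rceil$ points.
Let $A$ be the union of $\{1+1/b\}$ and the $A_j$.
For $r_{j-2}\leq\rho\leq r_{j-1}$ we have $N(A,\rho)\gg r_{j-2}^{-\kappa}\geq\rho^{-\kappa}$, and for $\rho\geq r_{m-1}$ we have $\delta^\eps\rho^{-\kappa}\leq1$.
So condition (i) holds.

Fix the shape of an expression with at most $s$ entries, and the piece of $A$ from which each entry in $A$ is drawn. There are $O_{s,m}(1)$ possibilities.
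Let $j_1,j_2,\dots$ be the indices of the sets $A_j$ used, with repetitions, and put
\[w_l=4\kappa\sum_{i:\,j_i>l}2^{l-j_i},\qquad\text{so that}\qquad\sum_{l\geq0}w_l\leq4\kappa s.\]
Entries with $j_i\leq l$ are within $r_l$ of $1$, and the others can be chosen in $O_s(r_l^{-w_l})$ ways.
Hence the $\delta$-neighborhood of the set of values has measure $O_s(r_l^{1-w_l})$.
Let $J=\lfloor\log_2\frac1{\eps_0}\rfloor$.
If $8\kappa s<J$, then $w_l<\frac12$ for some $l<J$, and this measure is $o(r_{l+1})=o(\delta^{\eps_0})$.
So $\bracket{A,X}_s^{(\delta)}$ cannot contain $[0,\delta^{\eps_0}]$.
\end{proof}

\section{A polynomial product theorem}

From now on $G$ is perfect, of dimension $d$.
Its Lie algebra has finitely many maximal ideals $\nf_i$, and the quotients $\s_i=\g/\nf_i$ are simple.
Let $N_i$ be the identity component of the kernel of the action on $\s_i$, and write $\pi_i\colon G\to G_i=G/N_i$.
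The top factors of the adjoint representation are the algebras $E_i\subset\End(\s_i)$ spanned by $\Ad G_i$, and $\Ad\colon G_i\to E_i$ is bi-Lipschitz near the identity.
For $A\subset G$ we put $H=A\cup\{1\}\cup A^{-1}$, and we let $H^k$ be the set of products of at most $k$ elements of $H$.

\subsection{Bounded generation from a single scale}

\begin{theorem}[Bounded generation in perfect Lie groups]
\label{generation}
There are a neighborhood $U$ of the identity and $C\geq1$ such that, given $\kappa\in(0,1]$, the following is true for small $\rho>0$.
Let $A\subset U$ be $\rho$-away from closed connected subgroups, with $N(\pi_i(A),\rho)\geq\rho^{-\kappa}$ for all $i$.
Then for every $t\geq1$ and some $k=O_\kappa(t^C)$,
\[B_G(1,\rho^{C/\kappa})\subset H^kB_G(1,\rho^t).\]
\end{theorem}

\begin{proof}
Let $X=\log\bigl(A^{-1}A\cap B_G(1,\rho^{\kappa/(2d)})\bigr)$, a symmetric set containing $0$.
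Cover $A$ by $O(\rho^{-\kappa/2})$ sets of diameter $\rho^{\kappa/(2d)}$.
For each $i$, one of them contains $a,a'\in A$ with $d(\pi_i(a),\pi_i(a'))\geq\rho$, and then $\log(a^{-1}a')$ is at distance $\gg\rho$ from $\nf_i$.
So Theorem~\ref{single} applies to the adjoint representation at scale $\rho^2$ with exponent $\kappa/3$. It gives
\[B_\g(0,r)\subset\bracket{A,X}_s+B_\g(0,r^4),\qquad r=\rho^{C'/\kappa},\]
with $C'=O(1)$ and an integer $s=O_\kappa(1)$.
Every element of $\bracket{A,X}_s$ is a sum of $m=2^s$ terms $\Ad(g)x$, with $g\in H^s$ and $x\in X$.
These terms have norm $O_\kappa(\rho^{\kappa/(2d)})$, and their exponentials lie in $H^{2s+2}$.

By \cite[Lemma 3.6]{HS}, for all $m$ and $\ell$ there are an integer $q\geq1$ and a word $w$ such that, for $x_1,\dots,x_m$ near $0$ in $\g$,
\[d\bigl(\exp(qx_1+\dots+qx_m),w(\exp x_1,\dots,\exp x_m)\bigr)\ll_{m,\ell}(\norm{x_1}+\dots+\norm{x_m})^\ell.\]
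Squaring $w$, we may suppose $q\geq2$.
Taking $\ell$ large in terms of $\kappa$, we deduce that
\begin{equation}\label{eq:SK}
B_G(1,r)\subset H^kB_G(1,\theta)
\end{equation}
for $\theta=r^3$ and some $k=O_\kappa(1)$.

We improve the precision by the Solovay-Kitaev argument \cite{DN}.
Take a basis of $\g$ made of brackets $[x_j,y_j]$. Let $f_j(\lambda)$ be the commutator of $\exp(\sqrt\lambda\,x_j)$ and $\exp(\sqrt\lambda\,y_j)$ for $\lambda\geq0$, and let $f_j(-\lambda)=f_j(\lambda)^{-1}$.
As in \cite[Lemma 3.7]{HS}, the map $(\lambda_j)\mapsto\prod f_j(\lambda_j)$ is $C^1$ with invertible differential at $0$.
So for $\theta\leq r^3$, each element of $B_G(1,\theta)$ is a product of $d$ commutators of elements of $B_G(1,O(\sqrt\theta))\subset B_G(1,r)$.
If \eqref{eq:SK} holds, these elements can be approximated within $\theta$ by elements of $H^k$, and this moves the commutators by $O(\theta^{3/2})$.
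So \eqref{eq:SK} for $(k,\theta)$ implies \eqref{eq:SK} for $((4d+1)k,\theta^{4/3})$.
After $O(1+\log t)$ steps we have $\theta\leq\rho^t$.
\end{proof}

\subsection{Proof of the product theorem}

The dependence of $k$ on $\kappa$ in Theorem~\ref{generation} is poor, so we shall use that theorem only with absolute values of the exponent.
To reach such an exponent, we use the principle of Katz and Tao \cite{KT} that the operators which almost preserve a set form an approximate ring. The cost of an expression is then linear in its number of entries.

\begin{proof}[Proof of Theorem~\ref{product}]
Take $U$ small and symmetric.
Put $K=\delta^{-\eps}$ and suppose that $N(AAA,\delta)\leq KN(A,\delta)$.
Let $\tau=c\kappa$, where $c>0$ is a small constant depending only on $G$.
Constants in exponents will depend only on $G$, while those in $\ll$ may depend on everything except $A$, $\delta$ and the other scales.
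All conditions imposed on $\eps$ will have the form $\eps\leq(\tau\kappa)^{O(1)}$, and so are met by $\eps=\kappa^C$ for large $C$.

\step{First step} Small growth at all scales.

By Ruzsa's inequalities for covering numbers \cite[Section 6]{Tao}, we have $N(H^3,\delta)\ll K^{O(1)}N(A,\delta)$ and $N(H^{k+1},\delta)N(H,\delta)\ll N(H^k,\delta)N(H^3,\delta)$.
Therefore
\begin{equation}\label{eq:ruzsa}
N(H^k,\delta)\ll K^{O(k)}N(A,\delta).
\end{equation}
Fix $i$ and write $\bar H=\pi_i(H)$.
For $\delta\leq r'\leq1$, some $H'\subset H$ projects into a ball of radius $r'$ and has $N(H',\delta)\geq N(H,\delta)/N(\bar H,r')$.
There are $\gg N(\bar H^k,r')$ left translates of $H'$ by elements of $H^k$ whose projections are $10r'$ apart.
So \eqref{eq:ruzsa} gives
\begin{equation}\label{eq:scales}
N(\bar H^k,r')\ll K^{O(k)}N(\bar H,r').
\end{equation}
In the same way, for $r'\leq r\leq1$, we can pack $\gg N(\bar H,r)$ translates of $\bar H^k\cap B(1,O(r))$ into $\bar H^{k+1}$. Together with \eqref{eq:scales} and the pigeonhole principle, this yields
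\begin{equation}\label{eq:local}
K^{-O(k)}N\bigl(\bar H^k\cap B(1,O(r)),r'\bigr)\ll\frac{N(\bar H,r')}{N(\bar H,r)}\ll N\bigl(\bar H^2\cap B(1,r),r'\bigr).
\end{equation}

\step{Second step} Choice of a scale.

Let $r_j=\delta^{\tau(2/3)^j}$, and let $J$ be the least integer with $(2/3)^J\leq\kappa/(8d)$.
Then $N(\bar H,r_0)\geq r_0^{-3\kappa/4}$ and $N(\bar H,r_J)\ll r_0^{-\kappa/8}$, while $\prod_{j\geq1}r_j^{-\kappa/4}=r_0^{-\kappa/2}$.
So for some $r=r_j$ with $1\leq j\leq J$, we have $N(\bar H,r^{3/2})\geq r^{-\kappa/4}N(\bar H,r)$.
Note that
\[\delta^\tau\leq r\leq\delta^{\tau\kappa/(12d)}.\]
By \eqref{eq:local}, the symmetric set $Y=\log(\bar H^2\cap B(1,r))\subset\s_i$ contains an $r^{3/2}$-separated set $B$ with $|B|\gg r^{-\kappa/4}$.

\step{Third step} We show that $N(\bar H,r^2)\geq r^{-1/5}$.

Put $Z=Y+Y=Y-Y$.
For $a\in\bar H$, the exponential of $Y+Z+Z+\Ad(a)Z$ is within $O(r^2)$ of $\bar H^{16}\cap B(1,O(r))$.
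By \eqref{eq:local},
\[N(Y+Z+Z+\Ad(a)Z,r^2)\ll K^{O(1)}N(Y,r^2).\]
Consider a maximal family of disjoint translates of $Y^{(r^2)}$ by points of $Z+Z+\Ad(a)Z$. It shows that $Z+Z$ and $\Ad(a)Z$ are covered by $\ll K^{O(1)}$ translates of $Z+B(0,O(r^2))$.
For $y\in E_i$, let $\nu(y)$ be the number of such translates needed to cover $yZ$.
Enlarging the constant in $O(r^2)$ at each operation, we have
\[\nu(yy')\leq\nu(y)\nu(y')\quad\text{and}\quad\nu(y\pm y')\ll K^{O(1)}\nu(y)\nu(y').\]
So $\nu(y)\ll K^{O(s)}$ for all $y\in\bracket{\Ad\bar H}_s$.

Apply Theorem~\ref{single} to $A$ acting on $V=E_i$ by left multiplication, with $X=\{\id\}$.
The only top factor is $E_i$, and $\id$ is at distance at least $1$, in operator norm, from every proper left ideal.
We use the exponent $\kappa/2$ and the scale $\rho=r^{\kappa/(8C')}$, where $C'$ is the constant of that theorem. This is allowed once $\delta^\eps\geq\rho^{\kappa/4}$.
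We find that for every $t\in[0,r^{1/4}]$, the operator $t\id$ is within $r$ of $\bracket{\Ad\bar H}_{O(\kappa^{-4})}$.
As $Z\subset B(0,O(r))$, it follows that $\nu(t\id)\ll K^{O(\kappa^{-4})}$.

Let $m=\lceil1/\kappa\rceil$.
By the above and \eqref{eq:scales}, for any $t_1,\dots,t_m\in[0,r^{1/4}]$,
\begin{equation}\label{eq:upper}
N(t_1B+\dots+t_mB,r^2)\ll K^{O(\kappa^{-5})}N(Z,r^2)\ll K^{O(\kappa^{-5})}N(\bar H,r^2).
\end{equation}
Choose the $t_j$ independently and uniformly.
For two distinct $m$-tuples $(b_j)$ and $(b'_j)$ in $B$, the probability that $\norm{\sum t_j(b_j-b_j')}\leq2r^2$ is $O(r^2/(r^{3/2}r^{1/4}))=O(r^{1/4})$.
Also $|B|^{-m}\ll r^{1/4}$.
So for some choice of the $t_j$, the proportion of all pairs of tuples satisfying this inequality is $\ll r^{1/4}$.
By the Cauchy-Schwarz inequality, the left side of \eqref{eq:upper} is then $\gg r^{-1/4}$.
Since $r\leq\delta^{\tau\kappa/(12d)}$, the claim follows when $\eps$ is at most a small multiple of $\tau\kappa^6$.

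\step{Fourth step} Conclusion.

The preimage in $G$ of a proper closed connected subgroup of $G_i$ is proper, closed and connected. So $\bar H$ is $\delta^\eps$-away from closed connected subgroups.
Apply Theorem~\ref{generation} to $\bar H\subset G_i$ at scale $r^2$, with exponent $\frac1{10}$ and $t=\log\delta/\log r^2$.
We get, for every $i$,
\[B_{G_i}(1,\delta^{C_1\tau})\subset\pi_i(H^k)B_{G_i}(1,\delta),\qquad k=(\tau\kappa)^{-O(1)},\]
where $C_1$ depends only on $G$.
Let $\rho=\delta^{4C_1\tau}$, which is at least $\delta$ if $c$ is small. Then $N(\pi_i(H^k),\rho)\gg\rho^{-3/4}$.
Cut $H^k$ into $O_k(1)$ pieces $P$ with $P^{-1}P\subset U$.
This shows that the set $A'=H^{2k}\cap U$, which contains $A$, satisfies $N(\pi_i(A'),\rho)\geq\rho^{-1/2}$ for all $i$.
Theorem~\ref{generation}, now applied to $A'\subset G$ with exponent $\frac12$, gives
\[B_G(1,\delta^{C_2\tau})\subset H^{k'}B_G(1,\delta),\qquad k'=(\tau\kappa)^{-O(1)},\]
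where $C_2$ depends only on $G$.
By \eqref{eq:ruzsa} and the upper bound on $N(A,\delta)$,
\[\delta^{-d+dC_2\tau}\ll\delta^{-O(k'\eps)}\delta^{-d+\kappa}.\]
If $c\leq1/(2dC_2)$ and $\eps$ is at most a small multiple of $\kappa/k'$, this is false for small $\delta$.
\end{proof}

\end{document}
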